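\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[theor]{Remarks}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title{Derjaguin's law for Knudsen diffusion in random porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
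We study a free particle among Poisson distributed balls in $\R^d$, $d\ge2$, which reflect it diffusely with probability $\alpha>0$ and specularly otherwise. First, we prove a quenched invariance principle at fixed density, with positive diffusivity whenever the balls are subcritical for percolation. Second, we show that at small solid fraction $\phi$ the diffusivity is given by kinetic theory. For $\alpha=1$ and $d=3$, this is the law predicted by Derjaguin in 1946. The relative error is $O(\phi)$ for $d\ge3$ and $O(\phi|\!\log\phi|)$ for $d=2$, and both orders are attained when $\alpha=1$. The main obstacle is that narrow pores destroy ellipticity, however small the density.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
When a rarefied gas flows through a fine porous solid, its molecules hit the walls far more often than they hit each other. The resulting transport is called Knudsen diffusion, and its standard model is a Lorentz gas with rough obstacles. Let $d\ge2$, let $\kappa_j$ be the volume of the unit ball of $\R^j$, and for $r>0$ consider the solid
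\[F:=\bigcup_{z\in\Pc}\overline B(z,r),\qquad\text{$\Pc$ a Poisson process on $\R^d$ of intensity }\rho:=\frac1{\kappa_{d-1}r^{d-1}}.\]
The unit of length is chosen so that the mean free path is $1$. The solid fraction $\phi=1-e^{-\kappa_dr/\kappa_{d-1}}$ is of order $r$ for small $r$. We write $S:=\partial F$, and $n(x)$ for the unit normal at $x\in S$ pointing out of $F$. A particle $X_t$ moves in straight lines at unit speed in the vacant set $\R^d\setminus F$. At each collision it follows Maxwell's rule with accommodation coefficient $\alpha\in(0,1]$: it is reflected specularly with probability $1-\alpha$, and otherwise it takes a new velocity distributed according to the cosine law about $n=n(x)$,
\begin{equation}\label{eq:cos}
\kappa_{d-1}^{-1}\,(v\cdot n)_+\,dv,\qquad v\in\mathbb S^{d-1}.
\end{equation}

We briefly review what is known. For $d=3$ and $\alpha=1$, neglecting correlations between free paths, Derjaguin~\cite{Derjaguin} predicted the diffusivity $\frac13(1-\frac4{13})=\frac3{13}$. The same numerical factor appears in Epstein's drag formula~\cite{Epstein}. Strieder and Prager~\cite{SP} recovered this value as a variational upper bound. On the mathematical side, diffusion limits for diffusely reflecting walls were proved for periodic obstacles by Bardos, Dumas, and Golse~\cite{BDGolse}, and for random tubes by Comets, Popov, Sch\"utz, and Vachkovskaia~\cite{CPSV-09,CPSV-10}; in a tube the limit is one-dimensional. For Poisson obstacles, the literature concerns the specular case $\alpha=0$ in the Boltzmann--Grad limit $r\downarrow0$. The linear Boltzmann equation was derived on bounded time intervals in~\cite{Gallavotti,Spohn,BBS}. For $d=3$, Lutsko and T\'oth~\cite{LT} obtained Brownian motion on times $o(r^{-2}|\!\log r|^{-2})$, a range extended to $o(r^{-2}|\!\log r|^{-1})$ by Matthies and Winter~\cite{MW}.

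The diffusivity of a given porous medium is, however, defined by letting $t\uparrow\infty$ at fixed $r$. This raises two questions, which to our knowledge were open, and which we answer for every $\alpha>0$.
\begin{enumerate}[---]
\item\emph{Diffusion at fixed density:}\\
In almost every medium the particle converges to a Brownian motion, which is nondegenerate below the percolation threshold of the solid, see Theorem~\ref{th:qual}.
\smallskip\item\emph{Derjaguin's law:}\\
The diffusivity converges to its kinetic value as $r\downarrow0$, so that the long-time and low-density limits commute. We obtain a rate, which is sharp for diffuse walls, see Theorem~\ref{th:dilute}. This is our main result.
\end{enumerate}

\subsection{Qualitative theory}
Let $r_c$ be the critical value of $r$ for the percolation of $F$. We use the following facts from continuum percolation, see~\cite[Chapters~2--4]{MR}. Almost surely, $\R^d\setminus F$ has at most one unbounded component, which we denote by $O_\infty$. If $r<r_c$, this component exists and the diameter of the component of $F$ at the origin has an exponential tail.

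\begin{theor}[Quenched invariance principle]\label{th:qual}
Let $\alpha\in(0,1]$, and let $r>0$ be such that $O_\infty$ exists almost surely. There is a deterministic $D=D(r,\alpha)\in[0,\infty)$ with the following property. For almost every $\Pc$, and almost every initial position and velocity in $O_\infty\times\mathbb S^{d-1}$, the process $(\e X_{t/\e^2})_{t\ge0}$ converges in law as $\e\downarrow0$, locally uniformly, to a Brownian motion with generator $D\triangle$. If $r<r_c$, then $D\ge c\alpha^2$ for some $c=c(d,r)>0$.
\end{theor}

The constant $D$ is given by the cell formula~\eqref{eq:cell} below. In the plane, $O_\infty$ exists if and only if $r<r_c$, see~\cite{ATT}, so the particle is then diffusive whenever it is not confined.

\subsection{Dilute asymptotics}
Kinetic theory predicts the diffusivity
\begin{equation}\label{eq:D0}
D_0(\alpha):=\frac1{d\nu},\qquad \nu:=\frac{4(1-\alpha)}{d+1}+\alpha(1+\beta^2),\qquad\beta:=\frac{\kappa_d}{2\kappa_{d-1}}.
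\end{equation}
Here $\beta<1$ is the mean of $v\cdot n$ under~\eqref{eq:cos}, and $\nu$ is the relaxation rate of the velocity for the linear Boltzmann equation. Errors are measured by
\[\delta:=r\quad\text{if $d\ge3$},\qquad\delta:=r|\!\log r|\quad\text{if $d=2$}.\]

\begin{theor}[Derjaguin's law]\label{th:dilute}
There are $r_0,C>0$, depending only on $d$, such that for all $r\le r_0$ and $\alpha\in(0,1]$,
\begin{equation}\label{eq:main}
|D(r,\alpha)-D_0(\alpha)|\,\le\,C\alpha^{-C}\delta.
\end{equation}
For purely diffuse reflection, the error has a sign and its order is exact:
\begin{equation}\label{eq:sharp}
\tfrac1C\delta\,\le\,D_0(1)-D(r,1)\,\le\,C\delta.
\end{equation}
\end{theor}

\begin{rems}$ $
\begin{enumerate}[(a)]
\item For $d=3$ we have $\nu=1+\frac49\alpha$. In physical units, for molecules of speed $V$ among diffusely reflecting spheres of radius $a$, the result reads
\[D=\frac4{13}\,\frac{Va}\phi\,\big(1+O(\phi)\big).\]
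\item The roughness may vanish with the density. If $\alpha\downarrow0$ and $\alpha\ge r^c$, for a small $c=c(d)>0$, then $D$ tends to the Boltzmann diffusivity $\frac{d+1}{4d}$ of the specular Lorentz gas.
\item By~\eqref{eq:sharp}, the planar diffusivity has no expansion in powers of the density. Such a logarithm was predicted for specular obstacles by van Leeuwen and Weijland~\cite{vLW}.
\item We do not treat $\alpha=0$, nor the positivity of $D$ when $d\ge3$ and $r\ge r_c$.
\end{enumerate}
\end{rems}

\subsection{Discussion of the method}
The successive points of diffuse reflection form a reversible Markov chain, so that $D$ is the minimum of a Dirichlet energy. A test function proportional to the normal gives the upper bound, as in~\cite{SP}. For the lower bound, the residual of this test function must be small in the dual of the energy norm. Convergence to the Boltzmann equation only gives smallness in $L^2$, and it does not exclude long trapping in pores or correlations on large scales.

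We therefore compare an arbitrary function on $S$ with its medians on cubes of the size of the mean free path. The comparison is possible because most pairs of nearby wall points see a common piece of wall. The medians are then extended across the cubes where this fails. The extension loses integrability, and we make up for the loss by a fourth moment bound on the flux. Extensions with such a loss go back to Zhikov, see~\cite[Chapter~8]{JKO}. Compensating for the loss by higher integrability on the dual side is also a technique of Bonhomme, Duerinckx, and Gloria~\cite{BDG}.

For Theorem~\ref{th:qual}, the theory of Kipnis and Varadhan~\cite{KV,DFGW} gives convergence in probability with respect to the medium. We pass to almost sure convergence by a maximal inequality, whose proof uses massive correctors and a truncation.

\section{Qualitative theory}\label{sec:qual}
After setting up the reversible chain in Section~\ref{sec:flights}, we state three lemmas in Section~\ref{sec:tools}, from which Theorem~\ref{th:qual} is derived in Section~\ref{sec:pfqual}.

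\subsection{Flights and cell formula}\label{sec:flights}
We write $dS$ for the surface measure, $|A|$ for the area of $A\subset S$, and $Q_k:=k+[0,1)^d$ for $k\in\Z^d$, with $[x]:=k$ if $x\in Q_k$. A point of $S$ is \emph{smooth} if it belongs to only one of the balls; almost every point is smooth. A \emph{chord} is a segment with endpoints in $S$ whose interior avoids $F$.

A \emph{flight} $\gamma$ is the trajectory between two successive diffuse reflections. It has vertices $x=y_0,\dots,y_N=y$ in $S$, with normals $n_i$ and chords $y_i-y_{i-1}=t_iv_i$, $|v_i|=1$, and its duration is $\tau:=t_1+\dots+t_N$. Given $\Pc$ and $x$, the direction $v_1$ has law~\eqref{eq:cos}, the number $N\ge1$ is independent and geometric with mean $1/\alpha$, and intermediate reflections are specular. We write $P_x,E_x$ for the law and expectation of this flight and of the following ones, and $\Pm,\E$ for those of the medium. The point $y_1$ has density $K(x,\cdot)$ with respect to $dS$, where
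\[K(x,z):=\frac{|v\cdot n(x)|\,|v\cdot n(z)|}{\kappa_{d-1}|z-x|^{d-1}}\,\mathds1_{[x,z]\text{ is a chord}},\qquad v:=\frac{z-x}{|z-x|}.\]
For a function $h$ on $S$ we set $\nabla h(\gamma):=h(y)-h(x)$. As $N=1$ with probability $\alpha$, we have
\begin{equation}\label{eq:Gamma}
\Gamma h(x):=\int_SK(x,z)\,|h(z)-h(x)|^2\,dS(z)\,\le\,\alpha^{-1}E_x|\nabla h|^2.
\end{equation}

A function $f(\Pc,\gamma)$ is called stationary, or $\Z^d$-stationary, if it is invariant under joint translations by $\R^d$, or by $\Z^d$. In both cases its Palm average is
\[\av f:=\frac1s\,\E\int_{S\cap Q_0}E_xf\,dS(x),\qquad s:=\E|S\cap Q_0|=(1-\phi)s_0,\qquad s_0:=\frac{d\kappa_d}{\kappa_{d-1}}.\]
Functions on $S$ are viewed as functions of the starting point $x$. We record three standard facts.
\begin{enumerate}[(F1)]
\item By Mecke's formula~\cite[Chapter~4]{LP}, under $\av\cdot$ the normal $n=n(x)$ is uniform, and $\Pc$ consists of the point $x-rn$ and of an independent Poisson process outside $B(x,r)$.
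\item Given $v_1$, the center $z_1=x+t_1v_1-rn_1$ of the next obstacle satisfies
\begin{equation}\label{eq:jac}
\rho\,dz_1=dt_1\,\kappa_{d-1}^{-1}(-v_1\cdot n_1)_+\,dn_1.
\end{equation}
Thus $t_1$ is a standard exponential variable, and $n_1$ is independent of it with the cosine law about $-v_1$.
\item The product of $dS$ and~\eqref{eq:cos} is preserved by the reversal $(x,v_1)\mapsto(y_1,-v_1)$ and by the specular collision map. Flights are therefore defined almost everywhere. By stationarity, $\av\cdot$ is invariant under the reversal of flights, and given $N$ each $t_i$ is a standard exponential variable (these need not be independent).
\end{enumerate}
In particular $\tau$ has moments of all orders. We call $\theta$ \emph{odd} if it changes sign under reversal. For such $\theta$, (F3) gives
\begin{equation}\label{eq:ibp}
\av{\theta\,\nabla u}=-2\av{u\,E_x\theta}.
\end{equation}
Let $\mathds1_\infty$ be the indicator that the flight runs in $O_\infty$. Since chords foliate $(\R^d\setminus F)\times\mathbb S^{d-1}$ and $\av{t_1}=1$, we have $\av{\tau\mathds1_\infty}=p_\infty/\alpha$, where $p_\infty:=\Pm[0\in O_\infty\,|\,0\notin F]$. We shall prove Theorem~\ref{th:qual} with
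\begin{equation}\label{eq:cell}
D=\frac{\alpha\sigma^2}{2p_\infty},\qquad\sigma^2:=\inf\Big\{\big\langle(e\cdot(y-x)+\nabla u)^2\big\rangle:\text{$u$ bounded and stationary}\Big\}.
\end{equation}
Here $e$ is a fixed unit vector, whose choice is irrelevant by isotropy.

\subsection{Connectivity, extension, and maximal inequality}\label{sec:tools}
We first check that chords connect the whole boundary of a pore.

\begin{lem}\label{lem:conn}
Almost surely, each smooth point $x$ has a neighborhood $U_x$ in $S$ such that the following holds. Let $z,z'$ be joined by a path in $\R^d\setminus F$, and let $x,x'$ be points of $F$ nearest to $z,z'$. Then $x,x'$ are smooth, and there is a random $C<\infty$ such that for all locally bounded $h$,
\begin{equation}\label{eq:conn}
\int_{U_x}\int_{U_{x'}}|h(y)-h(y')|^2\,\le\,C\int_{S\cap B}\int_{S\cap B}K(y,y')\,|h(y)-h(y')|^2.
\end{equation}
Here $B$ is either $\R^d$ or any ball that, for some $R\ge r$, contains the $5R$-neighborhood of the path and no vacant ball of radius $R$. The sets $U_x,U_{x'}$ depend only on the obstacles meeting $B$.
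\end{lem}

\begin{proof}
Call a chord regular if its endpoints are smooth and it is transversal to $S$ at both. The endpoints then have neighborhoods $U,U'$, of diameter at most $r$, with $\inf_{U\times U'}K>0$. A point where a vacant open ball touches $F$ is smooth, since two obstacles tangent to the ball at that point would coincide. Any two contact points of the same vacant ball span a regular chord.

Given a smooth $x$, inflate a vacant ball tangent at $x$ until it touches $F$ again, which happens because every half-space contains an obstacle. This yields a regular chord from $x$, and we let $U_x$ be a corresponding neighborhood $U$. By the triangle inequality, \eqref{eq:conn} holds for $x'=x$, and the validity of~\eqref{eq:conn} for some $C$ is an equivalence relation. Two points are equivalent if their neighborhoods overlap, and also if they span a regular chord. Hence the classes are open, and all the nearest points of a vacant point $z$ lie in one class. By compactness this class is locally constant in $z$, so it is constant along the path. If $B$ is a ball as in the statement, all the vacant balls used above have radius less than $R$, and the construction stays in $B$.
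\end{proof}

The next two lemmas are proved in the appendix. Two sites of $\Z^d$ are called adjacent if their $\ell^\infty$-distance is $1$, and we write $\partial_iH(k):=H(k+e_i)-H(k)$.

\begin{lem}[Extension]\label{lem:ext}
Let the sites of $\Z^d$ be declared good or bad in a stationary way, with range of dependence $R_0$ and $\Pm[\text{$0$ is bad}]\le\epsilon\le\epsilon_0(d,R_0)$. There are a stationary set $G$ of good sites and a stationary weight $W\ge0$ with
\[\Pm[0\notin G]+\E[W(0)^2]\le C\epsilon,\]
such that the following holds. Let $\xi\in\R^d$, and let $m$ be a random function on good sites such that $m(k)-\xi\cdot k$ is bounded and stationary. Assume that $|m(k)-m(k')|^2\le\Ec_k+\Ec_{k'}$ for adjacent good sites, with $\Ec\ge0$ stationary. Then $m|_G$ has an extension $H$ to $\Z^d$, bounded if $\xi=0$, such that $H(k)-\xi\cdot k$ is stationary and
\[\E[\partial H(0)]=\xi,\qquad\E\bigg[\frac{|\partial H(0)|^2}{1+W(0)}\bigg]\le C\,\E[\Ec_0].\]
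Stationarity is understood jointly, and $C=C(d,R_0)$.
\end{lem}

\begin{lem}[Maximal inequality]\label{lem:max}
For an odd stationary $\theta$ with $\av{\theta^2}<\infty$, let $\Sigma_j\theta$ be the sum of $\theta$ over the first $j$ flights, and set
\[M\theta(x):=\sup_{\ell\ge1,\ b>0}\ b\,P_x\Big[\max_{j\le\ell}|\Sigma_j\theta|>b\sqrt\ell\Big].\]
Then $\av{\mathds1_{M\theta>\epsilon}}\le C\epsilon^{-2}\av{\theta^2}$ for all $\epsilon>0$, with a universal constant $C$.
\end{lem}

\subsection{Proof of Theorem~\ref{th:qual}}\label{sec:pfqual}
There are three steps.

\step1 Ergodicity.\\
By (F3), the medium seen from the successive points of diffuse reflection is a Markov chain that is reversible under $\av\cdot$. A bounded invariant function $u$ satisfies $\av{|\nabla u|^2}=0$, hence $\Gamma u=0$ almost everywhere. Each smooth point of $\partial O_\infty$ is the nearest point of some $z\in O_\infty$, so Lemma~\ref{lem:conn} shows that $u$ is constant almost everywhere on $\partial O_\infty$. As $O_\infty$ is unique, this constant is a translation-invariant function of $\Pc$, and it is therefore deterministic. The chain is thus ergodic under $\av{\,\cdot\,\mathds1_\infty}/\av{\mathds1_\infty}$.

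\step2 Convergence.\\
Decompose $y-x=\Phi+\Psi$, where the components of $\Psi$ belong to the $L^2$-closure of the gradients of bounded stationary functions and those of $\Phi$ are orthogonal to this space. Both terms are odd, $E_x\Phi=0$ by~\eqref{eq:ibp}, and $\av{\Phi\otimes\Phi}=\sigma^2\operatorname{Id}$. In a bounded pore, $y-x$ is the gradient of the position relative to the barycenter of the pore. Restricting first to pores of diameter at most $j$ and letting $j\uparrow\infty$, we see that $\Phi=\Phi\mathds1_\infty$.

The martingale $\Sigma_j\Phi$ has stationary ergodic square-integrable increments on $\partial O_\infty$. By the ergodic theorem, for almost every $\Pc$ and $x\in\partial O_\infty$, its bracket and Lindeberg sums have the limits required by the martingale invariance principle under $P_x$. The covariance per flight is $\sigma^2\operatorname{Id}/\av{\mathds1_\infty}$.

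For a component $\psi$ of $\Psi$, choose bounded stationary $u_i$ with $\av{|\psi-\nabla u_i|^2}\le2^{-i}$. By Lemma~\ref{lem:max} and the Borel--Cantelli lemma, $M(\psi-\nabla u_i)\to0$ almost everywhere. Since $\Sigma_j\nabla u_i$ is bounded in $j$, we get for all $b>0$,
\[\limsup_{\ell\uparrow\infty}P_x\Big[\max_{j\le\ell}|\Sigma_j\psi|>2b\sqrt\ell\Big]\,\le\,b^{-1}\inf_iM(\psi-\nabla u_i)(x)=0.\]
The reflection points thus have the same limit as the martingale. Almost surely, the total duration of the first $\ell$ flights is asymptotic to $\ell\av{\tau\mathds1_\infty}/\av{\mathds1_\infty}$, and the longest of them is $o(\sqrt\ell)$ because $\av{\tau^2}<\infty$. This gives the convergence of $X$, with $D$ as in~\eqref{eq:cell}, after a diffuse reflection at any $x\in\partial O_\infty$ outside a null set. By (F3), for almost every initial condition the collision points of the specular orbit all avoid this null set. It remains to condition on the first diffuse reflection.

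\step3 Positivity for $r<r_c$.\\
Let $L\ge r$ and $B_k:=B(Lk,20dL)$. Say that $k\in\Z^d$ is \emph{nice} if all components of $F$ meeting $B_k$ have diameter less than $L$ and if $B_k$ contains no vacant ball of radius $L$. The probability of this event tends to $1$ as $L\uparrow\infty$. For nice $k$, choose by a local rule a vacant point $z_k\in B(Lk,L)$ that none of these components encloses. Such a point exists, as the ball cannot be covered by finitely many disjoint compact sets of diameter less than $L$. Let $x_k$ be a point of $F$ nearest to $z_k$.

If $k,k'$ are nice and adjacent, then $z_k,z_{k'}$ are joined by a vacant path in $B':=B(Lk,5dL)$. Indeed, they are not separated by any single component of $F$ contained in $B'$, nor by the union of $\R^d\setminus B'$ with the other components. By the Phragm\'en--Brouwer property, a finite union of disjoint closed subsets of $\R^d$ separates two points only if one of the subsets does.

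Given a bounded stationary $u$, set $h(x):=e\cdot x+u(x)$, and let $m(k)$ be the mean of $h$ on $U_{x_k}$. For adjacent nice sites, Lemma~\ref{lem:conn} gives
\[|m(k)-m(k')|^2\le C_{k,k'}\int_{S\cap B_k}\Gamma h,\]
where $C_{k,k'}<\infty$ is independent of $u$ and is determined by $\Pc\cap B(Lk,30dL)$. Call $k$ good if it is nice and $C_{k,k'}\le C_*$ for all its nice neighbors $k'$. The range of dependence is bounded in terms of $d$. Choosing $L$ and then $C_*$ large, depending on $d,r$, we may apply Lemma~\ref{lem:ext} with $\xi=Le$. By the Cauchy--Schwarz inequality and~\eqref{eq:Gamma},
\[L^2=|\E[\partial H(0)]|^2\le\E[1+W(0)]\ \E\bigg[\frac{|\partial H(0)|^2}{1+W(0)}\bigg]\le C(d,r)\,\alpha^{-1}\av{|\nabla h|^2}.\]
Hence $\sigma^2\ge c\alpha$, and the lower bound on $D$ follows from~\eqref{eq:cell}.\qed

\section{Proof of the dilute asymptotics}\label{sec:dilute}
We compare flights with their kinetic counterparts in Section~\ref{sec:boltz}, coarse-grain test functions in Section~\ref{sec:coarse}, and combine the two in Section~\ref{sec:pfdilute}. Throughout, $r\le r_0(d)$ is small. The constants $c,C$ depend only on $d$ and on the exponents $p,q$ below, and $A\lesssim B$ means $A\le C\alpha^{-C}B$.

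For a square-integrable function $Y$ of a Poisson process of intensity $\rho$ on a subset of $\R^d$, let $\mathcal D_wY$ be the change in $Y$ when a point is added at $w$. We use the inequalities~\cite[Chapter~18]{LP}
\begin{equation}\label{eq:var}
\rho\int\E[\mathcal D_wY]^2\,dw\,\le\,\operatorname{Var}Y\,\le\,\rho\int\E[(\mathcal D_wY)^2]\,dw.
\end{equation}
Let $A_k$ be the total area of the spheres centered in $k+[-1,2)^d$, and let $A_k'$ be the area of their parts lying in $Q_k\setminus S$. Thus $|S\cap Q_k|+A_k'\le A_k$. The variable $\rho A_k/s_0$ is Poisson with mean $3^d\rho\ge c/r$, and $\E[A_k']=s_0\phi$. Consequently, for all $q\ge1$,
\begin{equation}\label{eq:area}
\E\big[A_k^q\,\mathds1_{A_k>4^ds_0}\big]+\E[(A_k')^q]\le Cr.
\end{equation}

\subsection{Comparison with Boltzmann flights}\label{sec:boltz}
A \emph{Boltzmann flight} from $(x,n)$ is defined without reference to the medium. We draw $N$ and $v_1$ as before. The $t_i$ are standard exponential variables, independent of each other and of $N$ and all directions. Given the past, $n_i$ has the cosine law about $-v_i$, and $v_{i+1}:=v_i-2(v_i\cdot n_i)n_i$. We denote the expectation by $E^B_{x,n}$, and by $\av\cdot_B$ if in addition $n$ is uniform.

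Given $v_i$, the direction $v_{i+1}$ has density proportional to $|v_{i+1}-v_i|^{3-d}$ on the sphere. This kernel is symmetric, so $\av\cdot_B$ is invariant under reversal. Moreover, each direction, including $v_1$, falls in a given cap of radius $\eta$ with conditional probability at most $C\eta^{2\wedge(d-1)}$.

\begin{lem}\label{lem:boltz}
Let $f$ be a deterministic function of the vertices and normals of a flight, with $|f|\le(1+\tau)^p$ for some $p\ge1$. For all $q\ge2$ and $k\in\Z^d$,
\begin{equation}\label{eq:selfav}
\E\int_{S\cap Q_k}\big|E_xf-E^B_{x,n(x)}f\big|^q\,dS(x)\,\lesssim\,\delta.
\end{equation}
If $f$ is translation invariant, then also $|\av f-\av f_B|\lesssim\delta$, and $\av f=\av f_B$ when $\alpha=1$.
\end{lem}

\begin{proof}
The case $\alpha=1$ of the last assertion is (F2). Fix $x$, draw the medium as in (F1), and let $\mu$ be the law of two flights $(\gamma,\gamma')$ from $x$ that are independent given the medium. Let $\mu_B$ be the law of two Boltzmann flights from $(x,n)$ that are independent given the uniform normal $n$. We claim that
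\begin{equation}\label{eq:TV}
\int(1+\tau+\tau')^p\,d|\mu-\mu_B|\,\lesssim\,\delta.
\end{equation}
To each vertex $y_i$ of either flight, attach the ball $\overline B(y_i-rn_i,r)$. It meets the segments incident to $y_i$ only at that point. Let $\mathcal I$ be the event that some attached ball meets a segment not incident to its vertex.

\step1 Proof that $\mu\ge\mathds1_{\mathcal I^c}\mu_B$.\\
We use Gallavotti's change of variables~\cite{Gallavotti}. Fix $n,v_1,v_1',N,N'$. A pair of broken lines in $\mathcal I^c$ is the pair of true flights whenever $\Pc$ contains the centers of the attached balls and has no other point in the $r$-neighborhood $T$ of the lines. Distinct pairs give disjoint events. The map from the lengths and normals to the centers is injective, and its Jacobian is triangular with blocks~\eqref{eq:jac}. The multivariate Mecke formula therefore gives
\[\mu\,\ge\,\exp\big(\tau+\tau'-\rho\operatorname{vol}(T\setminus B(x,r))\big)\,\mathds1_{\mathcal I^c}\,\mu_B.\]
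Starting from $B(x,r)$, each successive segment of length $t$ adds at most $t/\rho$ to the volume of $T$. The exponent is thus nonnegative.

\step2 Proof of~\eqref{eq:TV}.\\
Consider the weight
\[\Xi:=(N+N')^{p}\Big(\sum_{i\le N}(1+t_i)^p+\sum_{i\le N'}(1+t_i')^p\Big)\,\ge\,(1+\tau+\tau')^p.\]
By (F3), it has exactly the same mean under $\mu$ and $\mu_B$. The nonnegative measure $\mu-\mathds1_{\mathcal I^c}\mu_B$ thus gives $\Xi$ the integral $\int_{\mathcal I}\Xi\,d\mu_B$, so that
\[\int\Xi\,d|\mu-\mu_B|\le2\int_{\mathcal I}\Xi\,d\mu_B.\]
It remains to count recollisions for Boltzmann flights. Fix $N,N'$, a vertex $z$, and a segment not incident to $z$, with starting point $z'$. If they belong to the same flight, we may assume by reversal that the segment comes after $z$. The segment can meet the ball attached to $z$ only if its direction lies in a cap of radius $Cr/|z-z'|$ about the direction of $z-z'$. Condition on $n$, on all the lengths, on the earlier directions, and on the other flight if $z$ is not on the flight of the segment. The probability of this event is then at most $C(1\wedge\frac r{|z-z'|})^{2\wedge(d-1)}$.

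At least one segment lies between $z$ and $z'$. If $t$ is its length, then $|z-z'|\ge|t-t_*|$ for some $t_*\in\R$ independent of $t$. Now
\[\sup_{t_*\in\R}\int_0^\infty(1+t)^pe^{-t}\Big(1\wedge\frac r{|t-t_*|}\Big)^{2\wedge(d-1)}dt\,\le\,C\delta.\]
Summing over vertices and segments gives $\int_{\mathcal I}\Xi\,d\mu_B\le C\delta\int(N+N')^{p+3}d\mu_B\lesssim\delta$.

\step3 Conclusion.\\
The bound on $\av f-\av f_B$ follows from~\eqref{eq:TV}. Set $\tilde f:=f-E^B_{x,n}f$ and $Y:=E_x\tilde f$. The function $\tilde f(\gamma)\tilde f(\gamma')$ has mean zero under $\mu_B$, and its mean under $\mu$ is that of $Y^2$. Hence~\eqref{eq:TV} implies~\eqref{eq:selfav} for $q=2$. For $q>2$, define $Y'$ in the same way from $(1+\tau)^{pq}$. Jensen's inequality gives $|Y|^q\lesssim1+|Y'|$. Distinguishing the cases $|Y'|\le1$ and $|Y'|>1$, we find $|Y|^q\lesssim Y^2+(Y')^2$, and the case $q=2$ applies.
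\end{proof}

\subsection{Coarse-graining}\label{sec:coarse}
The following estimate is our substitute for ellipticity.

\begin{lem}\label{lem:coarse}
There are a $\Z^d$-stationary set $S_*\subset S$ and a random variable $W\ge0$ with
\[\av{\mathds1_{x\notin S_*}}+\E[W^2]\le C\delta,\]
such that for each bounded stationary $u$ there is a bounded stationary field $H$ on $\Z^d$ with
\begin{equation}\label{eq:coarse}
\big\langle\mathds1_{x\in S_*}|u(x)-H([x])|^2\big\rangle+\E\bigg[\frac{|\partial H(0)|^2}{1+W}\bigg]\,\le\,C\alpha^{-1}\av{|\nabla u|^2}.
\end{equation}
\end{lem}

\begin{proof}
Call $Q_k$ \emph{regular} if $|S\cap Q_k|\ge s_0/2$ and $A_k\le4^ds_0$. The Poisson sum $|S\cap Q_k|+A_k'$ has mean $s_0$ and variance at most $Cr^{d-1}$. By~\eqref{eq:area}, a cube is therefore regular with probability at least $1-Cr$. The upper bound on $A_k$ lets us fix $\eta=\eta(d)\in(0,1)$ such that, for every regular cube and every unit vector $n$,
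\begin{equation}\label{eq:eta}
\big|\{x'\in S\cap Q_k:|n+n(x')|<\eta\}\big|\le s_0/16.
\end{equation}

\step1 Most pairs of points see a common piece of wall.\\
Call $x,x'\in S$ \emph{admissible} if $|x-x'|\le2\sqrt d$ and $|n(x)+n(x')|\ge\eta$. The direction $\omega$ of $n(x)+n(x')$ then has scalar product at least $\eta/2$ with both normals. Fix $L=L(d)\ge10d$ so large that the directions from $x$ and from $x'$ to $B(x+L\omega,1)$ are within $\eta/4$ of $\omega$. Let
\[Z(x,x'):=\big\{z\in S\cap B(x+L\omega,1):\ n(z)\cdot\omega\le-\tfrac12,\ \text{$[x,z]$ and $[x',z]$ are chords}\big\}.\]
By construction,
\begin{equation}\label{eq:Klow}
K(x,z)\wedge K(x',z)\ge c\qquad\text{for all $z\in Z(x,x')$}.
\end{equation}
We estimate the area $|Z|$ under the two-point Palm law, for an admissible pair with $|x-x'|\ge\sqrt r$. The medium then consists of the two balls through $x,x'$ and of a Poisson process outside $B(x,r)\cup B(x',r)$.

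Each of these two balls subtends an angle $O(\sqrt r)$ at the other point. The Poisson balls avoid $[x,z]\cup[x',z]$ with probability at least $e^{-|x-z|-|x'-z|}$. Mecke's formula thus gives $\E|Z|\ge2c_1$ for some $c_1=c_1(d)>0$.

Adding a ball $\overline B(w,r)$ creates at most $Cr^{d-1}$ of new area. It removes only points $z$ whose chord to $x$ or $x'$ meets the ball. By~\eqref{eq:Klow}, their area is bounded by a multiple of the solid angles of the ball seen from $x$ and $x'$. Therefore
\[\big|\mathcal D_w|Z|\big|\le C\,\mathds1_{|w-x|\le C}\bigg(\Big(1\wedge\frac r{|w-x|}\Big)^{d-1}+\Big(1\wedge\frac r{|w-x'|}\Big)^{d-1}\bigg).\]
By~\eqref{eq:var}, the variance of $|Z|$ is at most $C\delta$. Hence $|Z|<c_1$ has probability at most $C\delta$.

Write $x\sim x'$ if the pair is admissible and $|Z(x,x')|\ge c_1$. Pairs at distance less than $\sqrt r$ have expected $dS\otimes dS$-measure at most $C(r^{d-1}+r^{d/2})\le Cr$ per unit volume. We have thus shown that
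\begin{equation}\label{eq:pairs}
\E\int_{S\cap Q_0}\big|\{x'\in S:\ \text{$x,x'$ are admissible and $x\not\sim x'$}\}\big|\,dS(x)\le C\delta.
\end{equation}
On the other hand, averaging the triangle inequality over $z\in Z(x,x')$ and using~\eqref{eq:Klow}, we get
\begin{equation}\label{eq:two}
|u(x)-u(x')|^2\le C\big(\Gamma u(x)+\Gamma u(x')\big)\qquad\text{if $x\sim x'$}.
\end{equation}

\step2 Medians.\\
Call $x\in S\cap Q_k$ \emph{exposed} if, for every $k'$ equal or adjacent to $k$, the cube $Q_{k'}$ is regular and
\[|\{x'\in S\cap Q_{k'}:x\not\sim x'\}|\le s_0/8.\]
By~\eqref{eq:area}, any event $\mathcal A$ satisfies
\begin{equation}\label{eq:event}
\E\big[|S\cap Q_0|\,\mathds1_{\mathcal A}\big]\le C(\Pm[\mathcal A]+r).
\end{equation}
Together with~\eqref{eq:eta}, \eqref{eq:pairs} and Markov's inequality, this shows that the non-exposed points of $S\cap Q_0$ have expected area at most $C\delta$. Declare $k$ good if the exposed points of $Q_k$ have area at least $s_0/4$. Then $\Pm[\text{$0$ is bad}]\le C\delta$, and the range of dependence is bounded in terms of $d$.

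For a regular cube, let $m(k)$ be the smallest median of $u$ on $S\cap Q_k$. For all $k$, set $\Ec_k:=\int_{S\cap Q_k}\Gamma u$. Let $x\in Q_k$ be exposed, and let $k'$ be equal or adjacent to $k$. The points $x'\in S\cap Q_{k'}$ for which $m(k')$ lies between $u(x)$ and $u(x')$ have area at least $s_0/4$. Among them, those with $x\sim x'$ have area at least $s_0/8$. Averaging~\eqref{eq:two} over the latter gives
\begin{equation}\label{eq:median}
|u(x)-m(k')|^2\le C\big(\Gamma u(x)+\Ec_{k'}\big).
\end{equation}
If $k$ is good, a further average over the exposed points of $Q_k$ yields $|m(k)-m(k')|^2\le C(\Ec_k+\Ec_{k'})$.

Now apply Lemma~\ref{lem:ext} with $\xi=0$. Put $W:=W(0)$, and let $S_*$ be the set of exposed points $x$ with $[x]\in G$. The bound on $\av{\mathds1_{x\notin S_*}}$ follows from~\eqref{eq:event}. Since $H=m$ on $G$ and $\E[\Ec_0]=s\av{\Gamma u}$, the estimate~\eqref{eq:coarse} follows from Lemma~\ref{lem:ext}, \eqref{eq:median} and~\eqref{eq:Gamma}.
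\end{proof}

\subsection{Proof of Theorem~\ref{th:dilute}}\label{sec:pfdilute}
Steps 1 to 4 establish~\eqref{eq:main}, and Step~5 proves sharpness.

\step1 The kinetic corrector.\\
Consider the odd function
\[\theta:=e\cdot(y-x)+\tfrac\beta\nu\,e\cdot\big(n(y)-n(x)\big),\]
which satisfies $|\theta|\le C(1+\tau)$ and $\sigma^2=\inf_u\av{(\theta+\nabla u)^2}$. We claim that
\begin{equation}\label{eq:kin}
E^B_{x,n}\theta=0,\qquad\av{\theta^2}_B=\frac2{d\alpha\nu}.
\end{equation}
Under~\eqref{eq:cos}, the mean of $(v\cdot n)^2$ is $\frac2{d+1}$. Given $v_i$, the means of $n_i$ and $v_{i+1}$ are therefore $-\beta v_i$ and $\zeta v_i$, where $\zeta:=\frac{d-3}{d+1}$. Set $\nu_0:=1-(1-\alpha)\zeta=\nu-\alpha\beta^2$. Summing geometric series, we obtain
\[E^B_{x,n}[y-x]=\frac\beta{\nu_0}\,n,\qquad E^B_{x,n}[n_N]=-\frac{\alpha\beta^2}{\nu_0}\,n,\qquad\av{(e\cdot(y-x))^2}_B=\frac2{d\alpha\nu_0}.\]
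The first two formulas give $E^B_{x,n}\theta=0$. By reversal, $\theta$ is then orthogonal to $e\cdot(n_N-n_0)$, and
\[\av{\theta^2}_B=\av{\theta\,e\cdot(y-x)}_B=\frac2{d\alpha\nu_0}-\frac{2\beta^2}{d\nu\nu_0}=\frac2{d\alpha\nu}.\]
This proves~\eqref{eq:kin}. In terms of the residual $g(x):=E_x\theta$, Lemma~\ref{lem:boltz} now yields
\begin{equation}\label{eq:resid}
\av{g^2}+\Big|\av{\theta^2}-\frac2{d\alpha\nu}\Big|\,\lesssim\,\delta.
\end{equation}

\step2 Reduction to a flux estimate.\\
Our goal is to prove, for all bounded stationary $u$,
\begin{equation}\label{eq:dual}
\av{\theta\,\nabla u}^2\,\lesssim\,\delta\,\av{|\nabla u|^2}.
\end{equation}
Take $S_*,W,H$ from Lemma~\ref{lem:coarse}, and set $u_*(x):=\mathds1_{x\in S_*}(u(x)-H([x]))$. Let $\chi$ be the indicator that $x$ or $y$ lies outside $S_*$. By reversal, \eqref{eq:selfav} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:chi}
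\av{(1+\tau)^p\chi}\le2\big\langle\mathds1_{x\notin S_*}E_x(1+\tau)^p\big\rangle\lesssim\av{\mathds1_{x\notin S_*}}+\delta^\frac12\av{\mathds1_{x\notin S_*}}^\frac12\lesssim\delta.
\end{equation}
Writing $\nabla H:=H([y])-H([x])$, we have $\nabla u=(1-\chi)\nabla H+\nabla u_*+\chi(\nabla u-\nabla u_*)$. By~\eqref{eq:ibp},
\[\av{\theta\,\nabla u}=\av{(1-\chi)\theta\,\nabla H}-2\av{g\,u_*}+\av{\chi\theta\,(\nabla u-\nabla u_*)}.\]
Since $\av{|\nabla u_*|^2}\le4\av{u_*^2}\lesssim\av{|\nabla u|^2}$, the last two terms satisfy the bound~\eqref{eq:dual}, by~\eqref{eq:resid} and~\eqref{eq:chi}.

For the first term, join $[x]$ to $[y]$ by the shortest nearest-neighbor lattice path that adjusts the coordinates in order. Let $\pi_i(\gamma)\in\{-1,0,1\}$ be the signed number of its crossings of the edge $(0,e_i)$. Expanding $\nabla H$ along the path and using stationarity, we get
\[s\,\av{(1-\chi)\theta\,\nabla H}=\E[J\cdot\partial H(0)],\qquad J_i:=\int_SE_x[(1-\chi)\theta\pi_i]\,dS(x).\]
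We show in Step~3 that there is a deterministic vector $\bar J$ with
\begin{equation}\label{eq:flux}
\E[|J-\bar J|^q]\lesssim\delta,\qquad q=2,4.
\end{equation}
As $\E[\partial H(0)]=0$, we may replace $J$ by $J-\bar J$. Then~\eqref{eq:coarse} gives
\[\E[J\cdot\partial H(0)]^2\lesssim\Big(\E[|J-\bar J|^2]+\E[W^2]^\frac12\,\E[|J-\bar J|^4]^\frac12\Big)\av{|\nabla u|^2}\lesssim\delta\,\av{|\nabla u|^2},\]
which proves~\eqref{eq:dual}.

\step3 Proof of~\eqref{eq:flux}.\\
If $\pi_i\ne0$, then $|x|\le C(1+\tau)$. For flights starting in $Q_k$, we thus have
\begin{equation}\label{eq:decay}
|\theta\pi_i|\le Ca_k(1+\tau)^{d+2},\qquad a_k:=(1+|k|)^{-d-1}.
\end{equation}
Set $j(x,n):=E^B_{x,n}[\theta\pi_i]$, so that $|j|\lesssim a_k$ on $Q_k$, and consider the Poisson sum
\[J_i^\circ:=\sum_{z\in\Pc}\int_{\partial B(z,r)}j\big(x,\tfrac{x-z}r\big)\,dS(x),\qquad\bar J_i:=\E[J_i^\circ].\]
Its summands are $\lesssim r^{d-1}(1+|z|)^{-d-1}$ in absolute value. Its second and fourth cumulants are therefore $\lesssim r^{d-1}$, and $J^\circ$ satisfies~\eqref{eq:flux}. Next,
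\[|J_i-J_i^\circ|\lesssim\sum_ka_k\Big(A_k'+\int_{S\cap Q_k}R_k\,dS\Big),\qquad R_k(x):=a_k^{-1}\big|E_x[(1-\chi)\theta\pi_i]-j(x,n(x))\big|.\]
We have $\E\int_{S\cap Q_k}R_k^q\lesssim\delta$ for all $q\ge2$, uniformly in $k$. Indeed, in view of~\eqref{eq:decay}, the difference $E_x[\theta\pi_i]-j$ is controlled by~\eqref{eq:selfav}, and the term $E_x[\chi\theta\pi_i]$ by~\eqref{eq:chi} and Jensen's inequality. By H\"older's inequality and~\eqref{eq:area},
\[\E\Big[\Big(\int_{S\cap Q_k}R_k\Big)^q\Big]\le C\,\E\int_{S\cap Q_k}R_k^q+\E\big[A_k^{2q-1}\mathds1_{A_k>4^ds_0}\big]^\frac12\Big(\E\int_{S\cap Q_k}R_k^{2q}\Big)^\frac12\lesssim\delta.\]
The same bound holds for $\E[(A_k')^q]$ by~\eqref{eq:area}. As $\sum_ka_k<\infty$, Minkowski's inequality gives~\eqref{eq:flux}.

\step4 Proof of~\eqref{eq:main}.\\
Expanding the square in $\av{(\theta+\nabla u)^2}$ and using~\eqref{eq:dual}, we find $0\le\av{\theta^2}-\sigma^2\lesssim\delta$. With~\eqref{eq:resid}, this means $|\frac12\alpha\sigma^2-D_0(\alpha)|\lesssim\delta$. In view of~\eqref{eq:cell}, it suffices to show that closed pores are rare:
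\begin{equation}\label{eq:pores}
1-p_\infty\le Cr^2.
\end{equation}
If the origin lies in a bounded pore, then some component of $F$ encloses it. This component contains a ball meeting $\R_+e_1$ and a different ball meeting $\R_-e_1$. They are joined by a chain of $j\ge2$ distinct overlapping balls, the first of which is centered within distance $2jr$ of the origin. Since $\rho r^d\le Cr$, the expected number of such chains is at most $\sum_{j\ge2}j^d(Cr)^j\le Cr^2$, and~\eqref{eq:pores} follows.

\step5 Proof of~\eqref{eq:sharp}.\\
Let $\alpha=1$. Then $\nu=1+\beta^2$, and $\av{\theta^2}=2D_0(1)$ exactly, by Lemma~\ref{lem:boltz} and~\eqref{eq:kin}. By density we may test with $u=\frac12g$. Using~\eqref{eq:ibp} and $\av{|\nabla g|^2}\le4\av{g^2}$, we get
\[\sigma^2\le2D_0(1)-\av{g^2}.\]
By~\eqref{eq:cell}, \eqref{eq:pores} and~\eqref{eq:main}, it remains to show that $\av{g^2}\ge c\delta$.

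Place $x$ at the origin and condition on $n$ in (F1). Add a ball $\overline B(w,r)$, and consider a direction $v$ that hits it at distance $t_w$ with normal $n_w$. The chord changes only if the ray was free up to $t_w$, which has probability $e^{-t_w}$. On this event, by (F2), the old chord had mean length $t_w+1$ and mean terminal normal $-\beta v$. The mean change of $\theta$ in the direction $v$ is therefore
\[e^{-t_w}\,e\cdot\Big(-v+\tfrac\beta\nu(n_w+\beta v)\Big)=\nu^{-1}e^{-t_w}\,e\cdot(\beta n_w-v).\]
Take $n$ and $w$ in a narrow cone about $e$, with $Cr\le|w|\le1$. All the directions that hit the ball then satisfy $e\cdot v\ge\frac12(1+\beta)$ and $n\cdot v\ge\frac12$, so the above quantity is at most $-c$. Hence $|\E[\mathcal D_wg]|\ge c(r/|w|)^{d-1}$, and the lower bound in~\eqref{eq:var} gives
\[\av{g^2}\ge c\rho\int_{Cr}^1\Big(\frac rt\Big)^{2d-2}t^{d-1}\,dt\ge c\delta.\]
This completes the proof.\qed

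\appendix
\section{Proofs of the auxiliary lemmas}

\subsection{Proof of Lemma~\ref{lem:ext}}
We use the following fact about $\ell^\infty$-adjacency, see~\cite{Timar}: if a subset of $\Z^d$ and its complement are connected, then so are its inner and outer vertex boundaries. We also need Peierls' count. There are at most $C^j$ connected sets of $j$ sites within distance $j$ of the origin, and each is entirely bad with probability at most $\epsilon^{1\vee cj}$.

For small $\epsilon$, all bad clusters are thus finite, and there is an infinite cluster $G$ of good sites. Call \emph{holes} the components $I$ of $\Z^d\setminus G$. The inner boundary of a hole is connected and bad, hence finite. So the holes are finite and $G$ is unique. The outer boundary $\partial I$ is a connected subset of $G$. Put $\bar I:=I\cup\partial I$, and let $W(k)$ be the maximum of $(\sharp\bar I)^2$ over the holes with $k\in\bar I$, or $0$ if there is none. A hole whose inner boundary has $j$ sites has diameter less than $j$. Therefore
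\[\Pm[0\notin G]\le\E[W(0)^2]\le\sum_{j\ge1}(j+2)^{4d}C^j\epsilon^{1\vee cj}\le C\epsilon.\]

On each hole $I$, let $H$ be the value of $m$ at the lexicographically first site of $\partial I$. Then $H(k)-\xi\cdot k$ is stationary and integrable, so $\E[\partial H(0)]=\xi$. Distinct holes are not adjacent, and the squared oscillation of $m$ on the connected set $\partial I$ is at most $C\,\sharp\bar I\sum_{k'\in\partial I}\Ec_{k'}$. Hence
\[\frac{|\partial H(k)|^2}{1+W(k)}\le C\sum_{|k'-k|\le1}\Ec_{k'}+C\sum_{I:\,k\in\bar I}\frac1{\sharp\bar I}\sum_{k'\in\partial I}\Ec_{k'}.\]
Take expectations, and exchange the roles of $k$ and $k'$ by stationarity. Since a site borders at most $3^d$ holes, the result is bounded by $C\,\E[\Ec_0]$.\qed

\subsection{Proof of Lemma~\ref{lem:max}}
Since $M$ is positively homogeneous, it suffices to prove the bound for one universal value of $\epsilon$.

\step1 Time change and massive correctors.\\
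Let $a(x):=1+E_x\theta^2$, and define the finite measure $\mathsf m$ by $\int f\,d\mathsf m:=\av{af}$. Let $Y_t$ be the process that waits at $x$ for an exponential time of mean $a(x)$ and then performs a flight instantaneously. Set $\Div\psi:=a^{-1}E_x\psi$. The generator $\mathcal L:=\Div\nabla$ is bounded and self-adjoint on $L^2(\mathsf m)$, and for odd $\psi$ the identity~\eqref{eq:ibp} becomes
\begin{equation}\label{eq:ibp2}
\int f\Div\psi\,d\mathsf m=-\tfrac12\av{\psi\nabla f}.
\end{equation}
The purpose of the time change is the pointwise bound $a^{-1}E_x\theta^2\le1$.

For dyadic $\lambda\le1$, set $\mathcal R_\lambda:=(\lambda-\mathcal L)^{-1}$ and $u_\lambda:=\mathcal R_\lambda\Div\theta$, which is a bounded function. By~\eqref{eq:ibp2}, the spectral measure $\varsigma$ of $-\mathcal L$ at $\Div\theta$ satisfies $\int z^{-1}d\varsigma(z)\le\frac12\av{\theta^2}$. As $\sum_\lambda\lambda(\lambda+z)^{-2}\le C/z$, we obtain
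\begin{equation}\label{eq:square}
\sum_\lambda\lambda\int u_\lambda^2\,d\mathsf m\le C\av{\theta^2}.
\end{equation}

\step2 Estimate at one scale.\\
Fix $\lambda$, and write $T:=1/\lambda$, $u:=u_\lambda$ and $\psi:=\theta+\nabla u$, so that $\Div\psi=\lambda u$. The sum $\Theta_t$ of $\theta$ over the jumps of $Y$ up to time $t$ decomposes as
\begin{equation}\label{eq:dec}
\Theta_t=\mathcal M_t+\lambda\int_0^tu(Y_{t'})\,dt'-u(Y_t)+u(Y_0),
\end{equation}
where $\mathcal M$ is a martingale whose bracket has density $\Lambda:=a^{-1}E_x\psi^2$. By Doob's inequality,
\[\lambda\,E_x\sup_{t\le T}\mathcal M_t^2\le C\lambda\mathcal R_\lambda\Lambda(x).\]
Set $\bar u:=\frac12(u(x)+u(y))$. From $\psi^2\le\theta^2+2\psi\nabla u$, $\nabla u=2(\bar u-u(x))$ and $2\bar u\nabla u=\nabla(u^2)$, we get
\[\Lambda\le1+4\Div(\bar u\psi)-4\lambda u^2\le1+4\Div(\bar u\theta)+2\mathcal L(u^2).\]
With $f:=\lambda\mathcal R_\lambda\Div(\bar u\theta)$, it follows that $\lambda\mathcal R_\lambda\Lambda\le1+4f+2\lambda^2\mathcal R_\lambda(u^2)$. Testing the equation for $f$ with $f$, and using $a^{-1}E_x\theta^2\le1$, we find
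\[\int f^2\,d\mathsf m\le\lambda\av{\bar u^2\theta^2}\le\lambda\int u^2\,d\mathsf m.\]

The remaining terms of~\eqref{eq:dec} are bounded on $[0,T]$ by $3\sqrt T+3\sup_{t\le T}|h(Y_t)|$, where $h$ is the truncation $h:=\operatorname{sign}(u)(|u|-\sqrt T)_+$. Test the equation for $u$ with $h$. Since $uh\ge0$ and $\nabla u\nabla h\ge|\nabla h|^2$, we obtain
\[\av{|\nabla h|^2}\le\av{\theta^2\mathds1_{\nabla h\ne0}}\le2\,\mathsf m\big(|u|>\sqrt T\big)\le2\lambda\int u^2\,d\mathsf m.\]
Under the reversible law, $h(Y_t)-h(Y_0)$ is half the difference of a forward and a backward martingale increment~\cite{LZ}. Doob's inequality therefore gives
\[\lambda\int E_x\sup_{t\le T}h(Y_t)^2\,d\mathsf m\le C\lambda\int h^2\,d\mathsf m+C\av{|\nabla h|^2}\le C\lambda\int u^2\,d\mathsf m.\]
Set $V_\lambda:=f^2+\lambda^2\mathcal R_\lambda(u^2)+\lambda E_x\sup_{t\le T}h(Y_t)^2$. We have shown that
\[\lambda\,E_x\sup_{t\le T}\Theta_t^2\le C(1+V_\lambda(x)),\qquad\int V_\lambda\,d\mathsf m\le C\lambda\int u_\lambda^2\,d\mathsf m.\]

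\step3 Conclusion.\\
By~\eqref{eq:square} and $a\ge1$, we have $\sum_\lambda V_\lambda\le1$ outside a set of Palm measure $C\av{\theta^2}$. For such $x$, we get $E_x\sup_{t\le T}\Theta_t^2\le CT$ for all $T\ge1$. By Hopf's maximal ergodic inequality, outside another set of measure at most $\av{\theta^2}$ we also have $E_x\Sigma_\ell(\theta^2)\le\ell$ for all $\ell\ge1$. The time $T_\ell$ of the $\ell$-th jump of $Y$ then satisfies $E_xT_\ell\le2\ell$. Outside both sets, for all $\ell\ge1$ and $b\ge1$,
\[P_x\Big[\max_{j\le\ell}|\Sigma_j\theta|>b\sqrt\ell\Big]\le P_x[T_\ell>b\ell]+P_x\Big[\sup_{t\le b\ell}|\Theta_t|>b\sqrt\ell\Big]\le\frac Cb.\]
The same bound is trivial for $b<1$. Thus $M\theta\le C$ outside a set of measure $C\av{\theta^2}$.\qed

\end{document}
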